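# Short proofs of existence and non-existence for mean field games with strong aggregation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cirant and Ghilli proved that a quadratic mean field game on $\mathbb R^N$ with a strongly aggregating coupling may have no solution on long time intervals, and that it has a solution when the coupling constant is small. We give short proofs of both theorems. Non-existence follows from one identity, obtained by differentiating along the parabolic dilations centred at the final time. Existence follows from a linear estimate on time windows of length at most two. Both proofs give more than the original statements. The non-existence threshold is strictly lower, and existence holds for every exponent under a smallness condition independent of the horizon.

## 1. Introduction

Let $Q=\mathbb R^N\times[0,T]$ and consider

$$
\begin{cases}
-u_t-\Delta u+\frac12|\nabla u|^2=-f(m)+V(x),\\
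m_t-\Delta m-\operatorname{div}(m\nabla u)=0,\\
m(0)=m_0,\qquad u(T)=u_T .
\end{cases}\tag{MFG}
$$

Throughout, $V\in C^2_b(\mathbb R^N)$, $u_T,m_0\in C^4_b(\mathbb R^N)$, and $m_0$ is a probability density. Unmarked integrals and the norms $\|\cdot\|_p$ are taken over $\mathbb R^N$.

A *classical solution* is a pair $(u,m)$, continuous on $Q$ and $C^{2,1}$ in its interior, that satisfies (MFG), with $m\ge0$ and
$$m,\ u_t,\ \nabla u,\ \Delta u\in C_b(Q).$$
These bounds are part of the standing assumptions of Cirant and Ghilli [3, Remark 2.1]. They also assume bounds on $\nabla u_t$, $m_t$, $\nabla m$, $\nabla m_t$ and $\Delta m$, which we do not need.

Put $F(m)=\int_0^mf$ and
$$
h_0=\int|x|^2m_0,\qquad I_0=\int\frac{|\nabla m_0|^2}{m_0},\qquad e_0=-\frac{I_0}2+\int F(m_0)-\int(V-\inf V)m_0 .
$$
The hypotheses for non-existence are
$$
\begin{gathered}
f\in C^1(0,\infty),\qquad Nmf(m)-(N+2)F(m)\ge0,\\
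2(V-\inf V)+x\cdot\nabla V\ge0,\qquad x\cdot\nabla u_T\ge0,\qquad h_0<\infty .
\end{gathered}\tag{H}
$$

### Known results

The two main theorems of [3] are the following.

**Theorem A** ([3, Theorem 1.1]). *Assume (H), $f\in C^2(0,\infty)$, $\nabla m_0\in L^1$ and $e_0>0$. There is no classical solution if*
$$T>\frac N{2e_0}+\sqrt{\frac{h_0}{2e_0}} .$$

**Theorem B** ([3, Theorem 1.2]). *Assume $|x|m_0\in L^1$. Let $f\ge0$ be continuous on $[0,\infty)$ and $C^2$ on $(0,\infty)$, with $f(0)=0$ and $|f'(m)|\le\sigma\alpha m^{\alpha-1}$, where $\alpha\ge 2/N$ and $(N-2)\alpha<2$. There is a classical solution if $\sigma\le\sigma_0$, where $\sigma_0>0$ depends on $N$, $\alpha$, $\|m_0\|_{\alpha+1}$, $\|u_T\|_{C^2}$ and $T\|\Delta V\|_\infty$.*

I know of no proofs of these theorems other than the original ones. For $N\ge3$, existence with $\alpha\ge2/(N-2)$ and arbitrary $T$ is left open in [3].

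On the torus, Cirant and Tonon [5] treat subcritical couplings and short horizons. Also on the torus, Cirant and Porretta [4] obtain bounds independent of $T$ when the Hamiltonian is globally Lipschitz, or when it is quadratic and $\alpha<2/N$.

### Results

**Theorem 1.** *Assume (H). If (MFG) has a classical solution, then*
$$e_0\le\frac N{2T}+\frac{h_0}{8T^2}. \tag{1}$$

For $e_0>0$, inequality (1) gives
$$
T\le\frac{N+\sqrt{N^2+2e_0h_0}}{4e_0}<\frac N{2e_0}+\frac12\sqrt{\frac{h_0}{2e_0}} .
$$
So Theorem 1 implies Theorem A, with a strictly lower threshold.

For the existence theorem, set
$$
K=\sup(\Delta V)^+,\qquad L=\sup(\Delta u_T)^+,\qquad A=N+L+2K\min(T,1),
$$
$$
C_0=c_NA^{N/2}e^A,\qquad M_p=\max(1,\|m_0\|_p),
$$
where $c_N\ge1$ is the dimensional constant of Lemma 4 below.

**Theorem 2.** *Let $\alpha>0$, and let $f$ be locally Hölder continuous on $[0,\infty)$ with $|f(m)|\le\sigma m^\alpha$. Let $p\in[1,\infty]$ satisfy $p>N\alpha/2$. Then (MFG) has a classical solution whenever*
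$$
\sigma\le\sigma_0:=\frac12\Big(1-\frac{N\alpha}{2p}\Big)(eC_0M_p)^{-\alpha}. \tag{2}
$$

To recover Theorem B, take $p=\alpha+1$. The condition $p>N\alpha/2$ is then exactly $(N-2)\alpha<2$. The assumptions of Theorem B give $|f(a)-f(b)|\le\sigma|a^\alpha-b^\alpha|$, so $f$ is admissible. The stated dependence of $\sigma_0$ follows from $A\le N+\|\Delta u_T\|_\infty+2T\|\Delta V\|_\infty$.

Theorem 2 goes further in two ways. Since $A\le N+L+2K$, the smallness condition can be taken independent of $T$ for every $V$. The choice $p=\infty$ allows every $\alpha>0$, which answers the question left open in [3].

### What is simpler, and what is borrowed

**Non-existence.** The proof in [3] first establishes conservation of mass, propagation of moments, and integrability of the Fisher information along the flow. The last two rest on outside results on Fokker–Planck equations. It then proves conservation of an energy $E$ and a virial identity for $h(t)=\int|x|^2m(t)$, and compares $h$ with a parabola.

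We replace this chain by one monotonicity formula and one completed square. Formally, our monotone quantity equals $N-\frac12h'-2(T-t)E$, so the underlying mechanism is the one found in [3]. The point is that this combination can be differentiated directly, in a few lines, without ever introducing $h$ or $E$. The use of dilations goes back to Pohozaev and Noether. For mean field games, see Cirant [2] and Kozlov [8].

**Existence.** The proof in [3] derives a superlinear inequality for $\iint m^{2\alpha+1}$ from second-order estimates for the coupled system, conservation of energy, and a parabolic Sobolev inequality. Its fixed point argument needs linear theory with unbounded coefficients, tightness, and a regularity bootstrap.

We use none of these. We freeze the coupling, prove a pointwise bound for the resulting linear problem, and obtain an explicit invariant set. The ingredients are classical. They are the factorisation $m=\varphi\psi$ of Guéant, Lasry and Lions [7] (see also [6]), a Euclidean form of the Li–Yau inequality [10], which we prove, and the mean value inequality. The Hopf–Cole transform of $u$ alone is also used in [3].

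## 2. Preliminaries

**Factorisation.** Put $\varphi=e^{-u/2}$ and $\psi=m/\varphi$. Then $\nabla m+m\nabla u=\varphi\nabla\psi-\psi\nabla\varphi$, and
$$
\varphi_t+\Delta\varphi=-\tfrac12\varphi\big(u_t+\Delta u-\tfrac12|\nabla u|^2\big),
$$
$$
m_t-\Delta m-\operatorname{div}(m\nabla u)=\varphi(\psi_t-\Delta\psi)+\psi(\varphi_t+\Delta\varphi).
$$
Hence, for any function $g$, the equations
$$u_t+\Delta u-\tfrac12|\nabla u|^2=g,\qquad m_t=\Delta m+\operatorname{div}(m\nabla u)\tag{3}$$
are equivalent to
$$-\varphi_t-\Delta\varphi=\tfrac12g\varphi,\qquad\psi_t-\Delta\psi=\tfrac12g\psi. \tag{4}$$
The system (MFG) is the case $g=f(m)-V$.

**The heat equation with a bounded potential.** Let $W\in C_b(Q)$, and let $z$ be a bounded solution of
$$z_t-\Delta z=Wz,\qquad z(0)=a\ge0.$$
We use three textbook facts, together with their time-reversed versions.

**(F1) Comparison.** Let $\bar z$ be a bounded solution with the same datum and potential $\bar W$. If $|W-\bar W|\le k(t)$ with $k$ continuous, then
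$$e^{-\int_0^tk}\,\bar z(t)\le z(t)\le e^{\int_0^tk}\,\bar z(t).$$
In particular, $z(t)$ lies between the two functions $e^{\pm t\sup|W|}e^{t\Delta}a$.

**(F2) First-order bounds.** With $C$ depending only on $N$, $T$ and an upper bound for $|W|$,
$$
\|\nabla z(t)\|_1\le Ct^{-1/2}\|a\|_1,\qquad
[z]:=\sup\frac{|z(x,t)-z(y,s)|}{|x-y|+|t-s|^{1/2}}\le C\|a\|_{W^{1,\infty}} .
$$
These follow from Duhamel's formula, using (F1) to bound $Wz$ and the heat kernel estimates $\|\nabla e^{t\Delta}a\|_p\le Ct^{-1/2}\|a\|_p$ and $\|e^{t\Delta}a-a\|_\infty\le Ct^{1/2}\|\nabla a\|_\infty$.

**(F3) Schauder theory** [9, Chapter IV, Theorem 5.1]. Let $0<\theta<1$. If $W\in C^{\theta,\theta/2}(Q)$ and $a\in C^{2+\theta}(\mathbb R^N)$, there is a unique solution $z\in C^{2+\theta,1+\theta/2}(Q)$. Its norm is bounded in terms of $N,T,\theta$ and the norms of $W$ and $a$. All Hölder norms here are global and include the supremum norm.

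Finally, fix a smooth $\chi:\mathbb R^N\to[0,1]$ equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$. Put $\chi_R(x)=\chi(x/R)$ for $R\ge1$.

## 3. Proof of Theorem 1

Replacing $V$ by $V-\inf V$ and $u$ by $u-(T-t)\inf V$, we may assume $\inf V=0$.

By the definition of a classical solution and (3), both $u$ and $g=f(m)-V$ are bounded. So $\varphi$, $1/\varphi$ and $\psi$ are bounded. By (F1) and (F2), we have $m>0$ for $t>0$ and
$$\psi,\ \nabla\psi\in L^1(Q). \tag{5}$$
Being continuous and integrable, $m$ takes every value in $(0,\sup m)$ in the interior of $Q$. Hence $f$ is bounded on that interval. With $P(m)=mf(m)-F(m)$ and $P(0)=0$, it follows that $|F(m)|+|P(m)|\le Cm$ on $Q$. We may assume $I_0<\infty$, since otherwise $e_0=-\infty$.

**Step 1: the identity.** The parabolic dilations centred at $(0,T)$ are generated by
$$Z=x\cdot\nabla-2(T-t)\partial_t,\qquad\text{and}\qquad(\partial_t+\Delta)Z=(Z+2)(\partial_t+\Delta).$$
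Apply $Z+2$ to the equation for $\varphi$, noting that $g$ and $\varphi$ are $C^1$ for $0<t<T$. The continuous function $\eta=-2Z\varphi=\varphi Zu$ then satisfies
$$\big(\partial_t+\Delta+\tfrac12g\big)\eta=\varphi\,(Z+2)g$$
in distributions. By mollification, compactly supported $C^{2,1}$ test functions are allowed. Test with $\chi_R\psi$ times a test function of $t$, and use the equation for $\psi$:
$$
\frac d{dt}\int\chi_R\,mZu=\int\chi_R\,m(Z+2)g-\int\eta\,(2\nabla\chi_R\cdot\nabla\psi+\psi\Delta\chi_R). \tag{6}
$$
Since $P'(m)=mf'(m)$, we have $mZ(f(m))=Z(P(m))$. Therefore
$$
m(Z+2)g=\operatorname{div}\big(xP(m)\big)-\partial_t\big(2(T-t)P(m)\big)-D, \tag{7}
$$
where, by (H),
$$D=Nmf(m)-(N+2)F(m)+(2V+x\cdot\nabla V)m\ge0 .$$
Define the continuous function
$$J_R(t)=\int\chi_R\big(mZu+2(T-t)P(m)\big),\qquad 0\le t\le T.$$
By (6) and (7),
$$
\begin{aligned}
J_R'&=-\int\chi_RD-\int\Big(P(m)\,x\cdot\nabla\chi_R+\eta\,(2\nabla\chi_R\cdot\nabla\psi+\psi\Delta\chi_R)\Big)\\
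&\le C\int_{|x|\ge R}(\psi+|\nabla\psi|).
\end{aligned}
$$
The constant is independent of $R$, because $|\eta|\le C(1+|x|)$ while the derivatives of $\chi_R$ are $O(1/R)$ and supported in $R\le|x|\le2R$.

At the final time, $J_R(T)=\int\chi_R\,m(T)\,x\cdot\nabla u_T\ge0$. Integrating in time and using (5), we get
$$\liminf_{R\to\infty}J_R(0)\ge0. \tag{8}$$

**Step 2: completing the square.** Let $\xi=\nabla u(\cdot,0)$. The equation for $u$ gives
$$mu_t-P(m)=F(m)-Vm-m\Delta u+\tfrac12m|\nabla u|^2 .$$
Insert this in $J_R(0)$, integrate the Laplacian by parts, and let $R\to\infty$. The limit is justified because $\xi$ is bounded and, by Cauchy–Schwarz, $(1+|x|)(m_0+|\nabla m_0|)\in L^1$. Then (8) becomes
$$
2T\int\big(F(m_0)-Vm_0\big)\le\int\Big((xm_0-2T\nabla m_0)\cdot\xi-Tm_0|\xi|^2\Big).
$$
Maximise the last integrand over $\xi$, noting that $\nabla m_0=0$ where $m_0=0$. Since $\int x\cdot\nabla m_0=-N$, the right side is at most
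$$
\int_{\{m_0>0\}}\frac{|xm_0-2T\nabla m_0|^2}{4Tm_0}=\frac{h_0}{4T}+N+TI_0 .
$$
Thus $2Te_0\le N+h_0/(4T)$, which is (1). $\qquad\blacksquare$

## 4. A density bound for the linear problem

We need three elementary lemmas. Let $S_t$ be the solution operator of $z_t-\Delta z=-\frac12Vz$.

**Lemma 3** (Li–Yau inequality). *For $t>0$ and $a\in C_b(\mathbb R^N)$ with $a\ge0$ and $a\not\equiv0$,*
$$
-2\Delta\log S_ta\le\frac Nt+Kt,\qquad-2\Delta\log S_te^{-u_T/2}\le L+Kt .
$$

*Proof.* Suppose $z(x)=\int e^{\ell(x,\omega)}\,d\nu(\omega)$ for a positive measure $\nu$. Write $\langle\cdot\rangle$ for the average with respect to the probability measure $e^\ell d\nu/z$. Then
$$
\Delta\log z=\langle\Delta_x\ell\rangle+\langle|\nabla_x\ell|^2\rangle-|\langle\nabla_x\ell\rangle|^2\ge\inf\Delta_x\ell. \tag{9}
$$
Let $X$ be Brownian motion with generator $\Delta$, started at $0$. The Feynman–Kac formula reads
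$$S_ta(x)=\mathbb E\Big[a(x+X_t)\exp\Big(-\frac12\int_0^tV(x+X_\tau)\,d\tau\Big)\Big].$$
For $a=e^{-u_T/2}$ this has the above form with $-2\Delta_x\ell\le L+Kt$, which proves the second inequality.

For the first, use that the bridge $\beta_\tau=X_\tau-\frac\tau tX_t$ is independent of $X_t$:
$$
S_ta(x)=\int\mathbb E\exp\Big(-\frac{|x-y|^2}{4t}-\frac12\int_0^tV\big((1-\tfrac\tau t)x+\tfrac\tau ty+\beta_\tau\big)d\tau\Big)\frac{a(y)\,dy}{(4\pi t)^{N/2}} .
$$
Here $-2\Delta_x\ell\le N/t+Kt$, and (9) applies again. Differentiation under the integrals is justified by $V,u_T\in C_b^2$ and the Gaussian factor. $\qquad\blacksquare$

**Lemma 4.** *Let $\rho\in C^2(\mathbb R^N)$ be positive, with $\Delta\log\rho\ge-B$ for some $B>0$. Then*
$$\|\rho\|_\infty\le c_NB^{N/(2p)}\|\rho\|_p\qquad(1\le p\le\infty),$$
*where $c_N\ge1$ depends only on $N$.*

*Proof.* Let $p<\infty$ and $y\in\mathbb R^N$. The function $\log\rho(x)+B|x-y|^2/(2N)$ is subharmonic, hence so is $\rho(x)^pe^{pB|x-y|^2/(2N)}$. The mean value inequality on the ball of radius $B^{-1/2}$ about $y$ gives
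$$\rho(y)^p\le e^{p/(2N)}\omega_N^{-1}B^{N/2}\|\rho\|_p^p,$$
where $\omega_N$ is the volume of the unit ball. Take $c_N=e^{1/(2N)}\max(1,\omega_N^{-1})$. $\qquad\blacksquare$

**Lemma 5.** *Let $\rho$ be a bounded classical solution of $\rho_\tau=\Delta\rho+\operatorname{div}(\rho\nabla v)$ for $s\le\tau\le t$, positive for $\tau>s$. Assume that $\nabla v$ and $\|\rho(\tau)\|_1$ are bounded. Then $\int\rho(\tau)$ is constant. If also $\Delta v\le A$, then*
$$\|\rho(t)\|_p\le e^{A(t-s)}\|\rho(s)\|_p\qquad(1\le p\le\infty).$$

*Proof.* For $1\le p<\infty$,
$$(\rho^p)_\tau\le\Delta\rho^p+\operatorname{div}(\rho^p\nabla v)+(p-1)\rho^p\Delta v,$$
with equality when $p=1$. Integrate against $\chi_R$. The first two terms on the right contribute $O(1/R)$. Let $R\to\infty$ and apply Gronwall's lemma. The case $p=\infty$ follows by letting $p\to\infty$. $\qquad\blacksquare$

Now freeze the coupling. Given $q\in C^{\theta,\theta/2}(Q)$, use (F3) to solve (4) with $g=q-V$. First solve for $\varphi$ with $\varphi(T)=e^{-u_T/2}$. By (F1), $\inf\varphi>0$. Then solve for $\psi$ with $\psi(0)=m_0/\varphi(0)$. Put
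$$m[q]=\varphi\psi .$$
By (3), (F1) and Lemma 5, $m[q](t)$ is a probability density for every $t$.

The next estimate shows that the size of $m[q](t)$ is controlled by the values of $q$ at times within distance one of $t$.

**Proposition 6.** *Let $0<t\le T$. Put $s=\max(t-1,0)$, $r=\min(t+1,T)$ and $\kappa=\int_s^r\|q(\tau)\|_\infty\,d\tau$. Then, for $1\le p\le\infty$,*
$$\|m[q](t)\|_\infty\le e^\kappa\,C_0M_p\min(t,1)^{-N/(2p)} .$$

*Proof.* Write $m=m[q]$ and $\delta=t-s=\min(t,1)$. We switch off $q$ on the window $[s,r]$ by setting
$$
\Phi(\tau)=S_{r-\tau}\varphi(r),\qquad\Psi(\tau)=S_{\tau-s}\psi(s),\qquad\rho=\Phi\Psi,\qquad v=-2\log\Phi .
$$
Apply (F1) to $\varphi$ on $[\tau,r]$ and to $\psi$ on $[s,\tau]$, and multiply the results:
$$e^{-\kappa/2}\rho(\tau)\le m(\tau)\le e^{\kappa/2}\rho(\tau)\qquad(s\le\tau\le r). \tag{10}$$

We claim that $\Delta v(\tau)\le A$ for $s\le\tau\le t$. Note that $r-\tau\le2\min(T,1)$. If $r=T$, the claim follows from the second inequality of Lemma 3. Otherwise $r-\tau\ge1$, and it follows from the first.

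The pair $(\Phi,\Psi)$ solves (4) with $g=-V$, so $\rho_\tau=\Delta\rho+\operatorname{div}(\rho\nabla v)$. The other hypotheses of Lemma 5 hold by (10), (F1) and (F2). Hence
$$\|\rho(t)\|_p\le e^A\|\rho(s)\|_p. \tag{11}$$

Lemma 3 also gives $-2\Delta\log\Psi(t)\le N/\delta+K\delta\le A/\delta$. Together with $\Delta v(t)\le A$, this yields $\Delta\log\rho(t)\ge-A/\delta$. By (10), Lemma 4, (11), and (10) again,
$$
\|m(t)\|_\infty\le e^{\kappa/2}c_N(A/\delta)^{N/(2p)}\|\rho(t)\|_p\le e^\kappa C_0\,\delta^{-N/(2p)}\|m(s)\|_p .
$$
If $t\le1$, then $m(s)=m_0$ and we are done. If $t>1$, use this inequality with $p=1$, where $\delta=\|m(s)\|_1=1$. $\qquad\blacksquare$

## 5. Proof of Theorem 2

Put $\gamma=N/(2p)$, so that $\alpha\gamma<1$, and define
$$b(t)=eC_0\min\big\{M_\infty,\ M_p\min(t,1)^{-\gamma}\big\}\qquad(t>0).$$
Choose $\theta\in(0,1)$ such that $f$ is $\theta$-Hölder on $[0,eC_0M_\infty]$.

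Apply (F1) and (F2), first to $\varphi$ and then to $\psi$. They give a constant $\Lambda$ such that $[\,m[q]\,]\le\Lambda$ for every $q\in C^{\theta,\theta/2}(Q)$ with $|q|\le\sigma(eC_0M_\infty)^\alpha$. This constant may depend on $T$ and the data, but not on the Hölder norm of $q$. Let
$$
\mathcal K=\big\{\mu\in C(Q):\ 0\le\mu(x,t)\le b(t)\text{ for }t>0,\ \ [\mu]\le\Lambda\big\}.
$$
This set is nonempty and convex. By Arzelà–Ascoli, it is compact for locally uniform convergence. The functions $f(\mu)$, $\mu\in\mathcal K$, form a bounded subset of $C^{\theta,\theta/2}(Q)$, so we may define
$$\mathcal F(\mu)=m[f(\mu)].$$

**The map $\mathcal F$ preserves $\mathcal K$.** Let $\mu\in\mathcal K$, and let $[s,r]\subset[0,T]$ have length at most $2$. By (2),
$$
\int_s^r\|f(\mu(\tau))\|_\infty\,d\tau\le\sigma(eC_0M_p)^\alpha\int_0^2\min(\tau,1)^{-\alpha\gamma}\,d\tau\le\frac{2\sigma(eC_0M_p)^\alpha}{1-\alpha\gamma}\le1 .
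$$
Proposition 6, with the exponents $p$ and $\infty$, gives $0\le\mathcal F(\mu)\le b$. The bound $[\mathcal F(\mu)]\le\Lambda$ holds by the choice of $\Lambda$.

**The map $\mathcal F$ is continuous.** Let $\mu_n\to\mu$ in $\mathcal K$. By (F1) and (F3), the corresponding factors $\varphi_n,\psi_n$ are bounded in $C^{2+\theta,1+\theta/2}(Q)$, and the $\varphi_n$ have a common positive lower bound. So every subsequence has a further subsequence that converges locally in $C^{2,1}$. Its limit is a bounded solution of the two linear problems defining $m[f(\mu)]$. Such solutions are unique, so $\mathcal F(\mu_n)\to\mathcal F(\mu)$.

By the Schauder–Tychonoff theorem [1, Chapter V], a continuous self-map of a nonempty compact convex subset of a locally convex space has a fixed point. Let $m=\mathcal F(m)=\varphi\psi$ and $u=-2\log\varphi$. Then $u,m\in C^{2+\theta,1+\theta/2}(Q)$, with $m(0)=m_0$ and $u(T)=u_T$. Since (4) holds with $g=f(m)-V$, the pair $(u,m)$ is a classical solution of (MFG). $\qquad\blacksquare$
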